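\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\ub}{\overline{u}}
\newcommand{\fb}{\overline{f}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[The vortex sheet criterion for vanishing viscosity]{A short proof of the vortex sheet criterion for the vanishing viscosity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kelliher's theorem that, in a bounded domain, Navier--Stokes flows converge to an Euler flow in the energy norm exactly when their vorticities converge to the Euler vorticity plus a sheet on the boundary. The proof uses neither Kato's theorem nor a boundary layer, and solves no auxiliary boundary value problem. It also shows that convergence of the vorticity in the interior is enough, whatever the dimension and the topology of the domain.
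\end{abstract}

\maketitle

\noindent Kelliher \cite{K08} gave a list of conditions equivalent to the convergence, in the energy norm and uniformly in time, of no-slip Navier--Stokes flows to a classical Euler flow. Among them is the formation of a vortex sheet on the boundary. His proof first recovers weak convergence of the velocity, by three separate constructions of test fields. It then obtains strong convergence from a theorem of Kato \cite{Kato}, which rests on a boundary layer corrector.

We replace all of this by one argument, which leads from the weakest condition, convergence of the vorticity in the interior, directly to the strongest. The interior vorticity determines the limiting velocity up to finitely many circulations. The energy inequality bounds the \emph{square} of the $L^2$ error by the error in these circulations, the momentum equation controls their growth in turn, and Gr\"onwall's inequality finishes the proof.

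The argument also settles two points that the original proof did not reach. The sufficiency of interior convergence in the plane is asserted in \cite{K08} for all bounded $C^2$ domains, but was later restricted to simply connected ones \cite[Theorem 1.1 and its footnote]{K17}. In higher dimensions it is posed as an open problem in \cite[Section 3]{K08}. We prove it in all cases. (Numbering in \cite{K08,K17} refers to the arXiv versions.)

\section{Introduction}\label{S:Intro}

\noindent Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain whose boundary $\Gamma$ is of class $C^2$ and has outer unit normal $\n$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2=L^2(\Omega)$, for scalar, vector, and matrix fields alike. Our conventions are $(\nabla v)^{ij}=\partial_jv^i$, $(\dv M)^i=\sum_j\partial_jM^{ij}$, and $(v\otimes z)^{ij}=v^iz^j$.

Let $\cV$ be the space of smooth divergence-free vector fields with compact support in $\Omega$, and let $H$ and $V$ be its closures in $L^2$ and $H^1$. Equivalently, $H$ consists of the divergence-free $L^2$ fields tangent to $\Gamma$, and $V$ of the divergence-free fields in $H^1_0$ \cite[Chapter I, \S1]{Temam}.

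For each viscosity $\nu>0$, let $u=u^\nu$ be a weak solution of the no-slip Navier--Stokes equations with initial velocity $u^0_\nu\in H$ and force $f=f^\nu\in L^1(0,T;L^2)$. As in Kato's theorem, and hence in \cite{K08}, weak solutions are those of Leray and Hopf. Thus $u\in L^2(0,T;V)$, the map $u\colon[0,T]\to H$ is weakly continuous, and for all $t\in[0,T]$ and $\varphi\in\cV$,
\begin{align}
(u(t),\varphi)&=(u^0_\nu,\varphi)+\int_0^t\big[(u\otimes u,\nabla\varphi)+\nu(u,\Delta\varphi)+(f,\varphi)\big]\,ds,\label{e:Momentum}\\
\norm{u(t)}^2&\le\norm{u^0_\nu}^2+2\int_0^t(f,u)\,ds.\label{e:Energy}
\end{align}
We have dropped the dissipation from the energy inequality \eqref{e:Energy}, having no use for it.

Let $\ub\in C^1([0,T]\times\overline\Omega)$ be a classical solution of the Euler equations, tangent to $\Gamma$, with initial velocity $\ub^0$ and force $\fb\in L^1(0,T;L^2)$. This covers the solutions considered in \cite{K08}. With its own data, $\ub$ satisfies \eqref{e:Momentum} with $\nu=0$, and it satisfies \eqref{e:Energy} with equality. Our standing assumption is that
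\begin{equation}\label{e:Data}
u^0_\nu\to\ub^0\ \text{ in }H,\qquad f\to\fb\ \text{ in }L^1(0,T;L^2)\qquad\text{as }\nu\to0.
\end{equation}
By \eqref{e:Energy}, $S=\sup_t\norm{u(t)}$ satisfies $S^2\le\norm{u^0_\nu}^2+2S\norm{f}_{L^1(0,T;L^2)}$, so $S$ stays bounded as $\nu\to0$.

Section \ref{S:Main} contains the theorem and its proof, which Section \ref{S:Remarks} compares with earlier work. The one lemma we need, a classical fact about irrotational fields, is proved in Section \ref{S:Lemma}.

\section{Conditions equivalent to the vanishing viscosity limit}\label{S:Main}

\noindent The vorticity of a vector field $v$ is the matrix $\omega(v)=\frac12(\nabla v-(\nabla v)^T)$. We write the conditions of \cite{K08} in terms of test functions. Each arrow denotes convergence in $L^\infty(0,T)$ as $\nu\to0$.
\begin{alignat*}{3}
&(A)&\quad&(u,v)\to(\ub,v)&\quad&\text{for all }v\in H,\\
&(A')&&(u,v)\to(\ub,v)&&\text{for all }v\in(L^2)^d,\\
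&(B)&&\norm{u-\ub}\to0,\\
&(C)&&(\nabla u,M)\to(\nabla\ub,M)-\int_\Gamma M\n\cdot\ub&&\text{for all }M\in(H^1)^{d\times d},\\
&(D)&&(\nabla u,M)\to(\nabla\ub,M)&&\text{for all }M\in(H^1_0)^{d\times d},\\
&(E)&&(\omega(u),M)\to(\omega(\ub),M)-\frac12\int_\Gamma(M-M^T)\n\cdot\ub&&\text{for all }M\in(H^1)^{d\times d},\\
&(F)&&(\omega(u),M)\to(\omega(\ub),M)&&\text{for all }M\in(H^1_0)^{d\times d}.
\end{alignat*}
Condition $(B)$ is the vanishing viscosity limit, and the boundary integral in $(E)$ is the vortex sheet. When $d=2$, put $\curl v=\partial_1v^2-\partial_2v^1$ and $\btau=J\n$, where $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and consider also
\begin{alignat*}{3}
&(E_2)&\quad&(\curl u,\psi)\to(\curl\ub,\psi)-\int_\Gamma(\ub\cdot\btau)\psi&\quad&\text{for all }\psi\in H^1,\\
&(F_2)&&(\curl u,\psi)\to(\curl\ub,\psi)&&\text{for all }\psi\in H^1_0.
\end{alignat*}

The following is the main theorem of \cite{K08}, Theorem 2.1 there, with $(F)$ added.

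\begin{theorem}\label{T:Main}
Each of $(A)$, $(A')$, $(B)$, $(C)$, $(D)$, $(E)$, $(F)$ implies all the others. When $d=2$, the list may be extended by $(E_2)$ and $(F_2)$.
\end{theorem}

\begin{proof}
Let $w=w^\nu=u-\ub$. It takes values in $H$ and is bounded there, uniformly in $t$ and in small $\nu$.

\medskip
\noindent$\mathbf{(B)\implies(A)\implies(A')\implies(C)}$: The first implication is the Cauchy--Schwarz inequality. For the second, replace $v$ by its orthogonal projection onto $H$. For the third, note that $u(t)$ vanishes on $\Gamma$ for almost every $t$, so that for $M\in(H^1)^{d\times d}$,
\begin{equation}\label{e:IBP}
(\nabla u,M)-(\nabla\ub,M)+\int_\Gamma M\n\cdot\ub=-(w,\dv M).
\end{equation}

\medskip
\noindent$\mathbf{(C)\implies(D)\implies(F)}$ and $\mathbf{(C)\implies(E)\implies(F)}$: Since $(\omega(v),M)=(\nabla v,\frac12(M-M^T))$, conditions $(D)$, $(E)$, and $(F)$ are just $(C)$ restricted to those $M$ that, respectively, vanish on $\Gamma$, are antisymmetric, or both. When $d=2$ the antisymmetric fields are $M=\psi J$, for which $(\nabla v,M)=(\curl v,\psi)$ and $M\n=\psi\btau$. Hence $(E_2)$ is the same statement as $(E)$, and $(F_2)$ the same as $(F)$.

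\medskip
\noindent$\mathbf{(F)\implies(B)}$: Let $P$ be the orthogonal projection of $(L^2)^d$ onto the closed subspace
\[
K=\{h\in H:\omega(h)=0\text{ in the sense of distributions in }\Omega\},
\]
and let $a(t)=\sup_{0\le s\le t}\norm{Pw(s)}$. Below, constants $C$ do not depend on $\nu$ or $t$, and $o(1)$ denotes a quantity that tends to zero with $\nu$, uniformly on $[0,T]$.

\smallskip
\emph{Step 1: Weak limits.} We claim that for each $g\in C([0,T];L^2)$,
\begin{equation}\label{e:Weak}
(w(t),g(t))=(Pw(t),g(t))+o(1).
\end{equation}
If not, there are $\nu_k\to0$ and $t_k\in[0,T]$ such that, with $w_k=w^{\nu_k}(t_k)$, the numbers $(w_k-Pw_k,g(t_k))$ stay away from zero. Along a subsequence, $t_k\to t_*$ and $w_k\rightharpoonup h$ weakly in $H$. For antisymmetric $M\in C_c^\infty(\Omega)^{d\times d}$, condition $(F)$ and \eqref{e:IBP} give $(w(t),\dv M)=o(1)$, with no exceptional times because $w$ is weakly continuous. So $(h,\dv M)=0$ for all such $M$, which says that $h\in K$. Then $w_k-Pw_k\rightharpoonup h-Ph=0$, while $g(t_k)\to g(t_*)$ strongly. This is a contradiction.

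It follows that for each $g\in L^1(0,T;L^2)$,
\begin{equation}\label{e:WeakInt}
\int_0^t|(w,g)|\,ds\le\int_0^ta\,\norm{g}\,ds+o(1).
\end{equation}
Indeed, \eqref{e:Weak} applied to the fixed field $g(s)$ gives $(w(s)-Pw(s),g(s))\to0$ for almost every $s$, and dominated convergence applies.

\smallskip
\emph{Step 2: Energy.} Subtract the energy equality for $\ub$ from \eqref{e:Energy}. Using \eqref{e:Data}, and then \eqref{e:Weak} and \eqref{e:WeakInt}, we obtain
\begin{equation}\label{e:Key}
\begin{split}
\norm{w(t)}^2&=\norm{u(t)}^2-\norm{\ub(t)}^2-2(w(t),\ub(t))\\
&\le2\int_0^t(w,\fb)\,ds-2(w(t),\ub(t))+o(1)\le Ca(t)+o(1).
\end{split}
\end{equation}

\smallskip
\emph{Step 3: Momentum.} Fix $\varphi\in\cV$ and subtract from \eqref{e:Momentum} its counterpart for $\ub$. The viscous term and the differences of the data contribute $o(1)$. Since $u\otimes u-\ub\otimes\ub=w\otimes w+w\otimes\ub+\ub\otimes w$,
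\[
(w(t),\varphi)=\int_0^t\big[(w\otimes w,\nabla\varphi)+\big(w,(\nabla\varphi+(\nabla\varphi)^T)\ub\big)\big]\,ds+o(1).
\]
Apply \eqref{e:Weak} on the left, \eqref{e:Key} to the quadratic term, and \eqref{e:WeakInt} to the linear term:
\[
|(Pw(t),\varphi)|\le C_\varphi\int_0^ta\,ds+o(1).
\]
By Lemma \ref{L:Finite}, summing over finitely many $\varphi$ gives a bound of the same form for $\norm{Pw(t)}$. Taking the supremum over earlier times,
\[
a(t)\le C\int_0^ta\,ds+o(1).
\]
Gr\"onwall's inequality yields $a(T)\to0$, and $(B)$ follows from \eqref{e:Key}.
\end{proof}

\section{Remarks}\label{S:Remarks}

\noindent The easy implications, including \eqref{e:IBP}, are essentially as in \cite{K08}. The difference lies in the way back to $(B)$. In \cite{K08}, a field $v\in H$ is written as $\dv M$ with $M\in H^1_0$ to treat $(D)$, as the Laplacian of a field in $H^2\cap H^1_0$ to treat $(E)$, and in terms of a stream function to treat $(F_2)$. This takes the solvability of the divergence equation, elliptic regularity up to the boundary, and a cancellation among boundary integrals. The passage from $(A)$ to $(B)$ is then quoted from \cite{Kato}, where it goes through the vanishing of the dissipation in a layer of width proportional to $\nu$. None of these is used above.

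Comparing the two energy balances under a hypothesis of weak convergence is an idea of Kato's \cite{Kato}, who uses it to show that the dissipation vanishes. Step 2 combines it with the classical proof that weak convergence and convergence of norms give strong convergence, and we claim no novelty for this way of seeing that $(A)$ implies $(B)$. What we have not found elsewhere is the use of this estimate modulo $K$, together with Step 3. The exponents matter: \eqref{e:Key} makes the quadratic term in the momentum equation linear in $a$.

Step 3 and Lemma \ref{L:Finite} are needed only for the two cases left unsettled in \cite{K08,K17}. If the weak limit $h$ in Step 1 is known to vanish, then Steps 1 and 2 hold with $P=0$, and \eqref{e:Key} is already $(B)$. Under $(D)$, the field $h$ is constant, and under $(F)$ in a simply connected domain it is irrotational. Either way it is a gradient, hence orthogonal to $H$, hence zero. Under $(E)$, identity \eqref{e:IBP} gives $(h,\dv M)=0$ for all antisymmetric $M\in C_c^\infty(\R^d)^{d\times d}$. The extension of $h$ by zero is then irrotational as well as divergence-free on $\R^d$. It is therefore harmonic with compact support, and again zero.

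No bound on $\nabla\ub$ enters the proof. It applies unchanged to any $\ub\in C([0,T];H)$ that lies in $H^1$ for almost every $t$ and satisfies the weak Euler equations and the energy equality. Likewise, $\Gamma$ need only be Lipschitz. We do use the no-slip condition through \eqref{e:Energy}, and we do not treat the variant for nonzero boundary velocity in \cite[Section 4]{K08}.

Other interior hypotheses on the vorticity are studied, in two dimensions, in \cite{CV,CLNV,SWW}. Those papers assume uniform local bounds and obtain subsequences converging to some weak Euler solution. Condition $(F)$ instead prescribes the limit of the vorticity, and gives convergence in the energy norm on all of $\Omega$.

\section{A technical lemma}\label{S:Lemma}

\noindent That $K$ has finite dimension is a classical fact of Hodge theory (compare \cite[Appendix I]{Temam}). We include the usual argument by circulations. It uses that the fundamental group of $\Omega$ is finitely generated, as is true of the interior of any compact connected manifold with boundary \cite[Proposition 3.42, Corollaries A.8 and A.9]{Hatcher}.

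\begin{lemma}\label{L:Finite}
There are $\varphi_1,\dots,\varphi_m\in\cV$ and $C>0$ such that $\norm{h}\le C\sum_{j=1}^m|(h,\varphi_j)|$ for all $h\in K$.
\end{lemma}

\begin{proof}
Each $h\in K$ satisfies $\Delta h=2\dv\omega(h)+\nabla\dv h=0$, so it is smooth in $\Omega$, and its circulation around a loop depends only on the homotopy class of the loop. If the circulations around a finite set of generators of the fundamental group vanish, then $h$ is the gradient of a smooth function. It is then orthogonal to $\cV$, hence to $H$, and so $h=0$. Thus $\dim K<\infty$.

Since $\cV$ is dense in $H$, the functionals $(\cdot,\varphi)$, $\varphi\in\cV$, separate the points of $K$, and therefore finitely many of them do. The sum of their absolute values is a norm on $K$, and all norms on $K$ are equivalent.
\end{proof}

\end{document}
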